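\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\rK}{\widetilde{K}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\begin{document}

\title{\textbf{The $K$-groups of the enhancements of a triangulated category}}
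\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To\"en and Vezzosi asked to what extent $K$-theory fails to be an invariant of triangulated categories. We show that outside a bounded range of degrees the failure is total. For every infinite cardinal $\kappa$ we construct a single triangulated category $T$ such that every family $(A_j)_{j\in\Z}$ of abelian groups, of cardinality at most $\kappa$ and zero for $-5\leq j\leq 3$, is the family of $K$-groups of a dg enhancement of $T$. The same holds for the homotopy $n$-category, with the range $-n-3\leq j\leq n+1$.
\end{abstract}

\medskip

\textsf{Key words:} $K$-theory, triangulated categories, enhancements, trace maps.

\textsf{MSC-class:} 19D10, 19D35, 19D55, 18G80, 18N60.

\medskip

\tableofcontents

\bigskip

\section{Introduction}

The $K$-theory spectrum of a good Waldhausen category is determined by its simplicial localization, by a theorem of To\"en and Vezzosi \cite{tv}. It is not determined by the triangulated homotopy category, by an example of Schlichting \cite{sch}. The question behind \cite{tv} is how large the discrepancy is. Their theorem names a structure that suffices to recover $K$-theory, but it does not say how much is lost when that structure is forgotten. Schlichting's two categories are told apart by the $p$-torsion in $K_4$, and this leaves open whether a triangulated category determines, say, the ranks of the $K$-groups, or whether they vanish. In this paper we show that in degrees $\geq 4$ and $\leq -6$ there is no relation at all between the $K$-groups of two enhancements of one triangulated category.

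We first construct families of dg functors which are indistinguishable on homotopy categories but induce prescribed maps on $K$-theory. We then pull back one fixed localization along these functors. The resulting dg categories all have the same homotopy category, and their $K$-theory spectra are the fibers of the prescribed maps. \\

\textbf{Ghost sections.} Let $P$ be a dg category and $N$ a bimodule over it. The pairs $(x,f)$, with $x\in P$ and $f\in N(x,x)$, form a dg category $\End(P,N)$. A map $\eta$ from the diagonal bimodule to $N$ defines a functor
$$F_\eta : P\longrightarrow \End(P,N), \qquad x\mapsto (x,\eta_x).$$
We call $\eta$ a \emph{ghost of order $m$} if it factors through the $m$-connective cover of $N$ (Definition \ref{dghost}). Such an $F_\eta$ cannot be distinguished from $F_0$ on homotopy $(m-1)$-categories. Our main tool says that ghosts can nevertheless see the whole Dennis trace $\tr:K(P)\to\HH(P)$, once one is far enough from degree zero.

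\begin{prop}\emph{(See Propositions \ref{ppos} and \ref{pneg})}\label{p0}
Let $m\geq 1$ and let $V$ be a complex of abelian groups. Assume one of the following.
\begin{enumerate}
\item The motive of $P$ is cellular, and the homology groups of $V$ are divisible and lie in degrees $\geq m$.
\item The homology groups of $V$ lie in degrees $\leq -m-2$.
\end{enumerate}
Then there are a bimodule $N$ and a map $\phi:K(\End(P,N))\to V$ such that, for every $t:\HH(P)\to V$, one has $t\circ\tr\simeq\phi\circ K(F_\eta)$ for some ghost $\eta$ of order $m$.
\end{prop}

The two cases hold for different reasons. In the first, the endomorphisms of positive degree contribute nothing to Hochschild homology. In the second, the ghosts are detected by an iterated secondary trace, which exists because a linearized $K$-theory of free bimodules is connective. \\

\textbf{Prescribing the $K$-groups.} We write $h_nC$ for the homotopy $n$-category of $C$ and $K(C)$ for its nonconnective $K$-theory spectrum. Our main result is the following.

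\begin{thm}\emph{(See Theorem \ref{tmain})}\label{t0}
Let $n\geq 1$ and let $\kappa$ be an infinite cardinal. There is a dg category $C$ with the following property. For every family $A=(A_j)_{j\in\Z}$ of abelian groups of cardinality at most $\kappa$, with $A_j=0$ for $-n-3\leq j\leq n+1$, there is a dg category $C_A$ such that
$$h_nC_A\simeq h_nC \qquad\text{and}\qquad K(C_A)\simeq\bigoplus_{j\in\Z}\Sigma^jHA_j.$$
\end{thm}

The homotopy $2$-category determines the triangulated structure, so the case $n=2$ bears on the question of \cite{tv}.

\begin{cor}\emph{(See Corollary \ref{ctri})}
There is a triangulated category $T$ such that every family of abelian groups of cardinality at most $\kappa$, zero for $-5\leq j\leq 3$, is the family of $K$-groups of a dg enhancement of $T$.
\end{cor}

Thus one enhancement of $T$ has trivial $K$-theory, another has the $K$-theory spectrum $\Sigma^4H\Z$, and a third has any chosen group of cardinality at most $\kappa$ as its $K_{-6}$. The restriction on the middle degrees can be replaced by the requirement that they do not vary.

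\begin{cor}\emph{(See Corollary \ref{ctwo})}
Any two families of abelian groups which agree for $-5\leq j\leq 3$ are the $K$-groups of two dg enhancements of one triangulated category.
\end{cor}

Some restriction on the degrees is necessary. Raptis \cite{rap} proved that $h_nC$ determines $K_j(C)$ for $0\leq j\leq n-1$, so in positive degrees Theorem \ref{t0} leaves undecided only $j=n$ and $j=n+1$. Raptis' theorem is the connective form of a conjecture of Antieau \cite[\S 8]{an}, according to which $h_nC$ should determine the $(n-1)$-truncation of the nonconnective spectrum $K(C)$. Theorem \ref{t0} shows that the nonconnective form fails for every $n$. \\

\textbf{Earlier work.} Dugger and Shipley proved that derived equivalent rings have the same $K$-theory \cite{ds}, and recast Schlichting's example in terms of dg algebras \cite{ds2}. Muro and Raptis \cite{mr} showed that derivator $K$-theory does not distinguish the two members of that example. Rizzardo and Van den Bergh \cite{rv} obtained inequivalent enhancements over a field by deforming along a Hochschild class that the homotopy category does not see; our ghost sections develop this idea. Ramzi, Sosnilo and Winges \cite{rsw1,rsw2} proved that every spectrum is the $K$-theory of some stable $\infty$-category. We use their results, which however give no control of the homotopy category. They, and in a sharper form Efimov \cite{ef}, also found stable categories with the same heart and different negative $K$-groups.

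Three further ingredients are borrowed. The tower in Section \ref{sneg} is the Adams tower of the theory of ghost maps \cite{ch}. The linearization in Section \ref{sadd} is Dold--Puppe stabilization, in the form studied by Johnson and McCarthy \cite{jm}. The auxiliary category in Section \ref{spull} is a version of Grayson's binary complexes \cite{gr}. \\

\textbf{What is not proved.} We do not determine which families of groups occur in the degrees $-5\leq j\leq 3$. The spectra that we realize are all sums of Eilenberg--Mac Lane spectra. The triangulated category $T$ is built for the purpose, and we give no bound on its size. \\

\textbf{Organization of the paper.} Section \ref{sghost} introduces ghost sections and shows that they do not affect the homotopy categories of pull-backs. Section \ref{spull} constructs pull-backs with prescribed $K$-theory. Section \ref{sadd} studies a linearized $K$-theory of square-zero extensions, which is applied in Sections \ref{spos} and \ref{sneg} to the two cases of Proposition \ref{p0}. The main theorem is proved in Section \ref{smain}, and Section \ref{sfinal} contains some comments. \\

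\textbf{Conventions and review of motives.} A \emph{dg category} is a small, idempotent complete, $\Z$-linear stable $\infty$-category, and a \emph{dg functor} is a $\Z$-linear exact functor. When taking $K$-theory we replace a ring spectrum or a spectral category by its perfect modules. Gradings are homological. Tensor products, $\Hom$ and Hochschild homology $\HH$ are derived and taken over $\Z$. We write $C(x,y)\in D(\Z)$ for mapping complexes and $\Map_C(x,y)$ for mapping spaces. The category $h_nC$ is obtained by replacing each mapping space by its $(n-1)$-truncation. An \emph{enhancement} of a triangulated category $T$ is a dg category $C$ with an exact equivalence $h_1C\simeq T$.

A sequence $A\to B\to C$ of dg categories is a \emph{Karoubi sequence} if the first functor is fully faithful and the second identifies $C$ with the idempotent completion of $B/A$. We use the following known facts.

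\begin{itemize}
\item[(F1)] The push-out of a Karoubi sequence along $A\to A'$ is a Karoubi sequence $A'\to B'\to C$. Its pull-back along $C'\to C$ is a Karoubi sequence $A\to B''\to C'$ (see \cite[Appendix A]{nine}). Tensoring with a dg category preserves Karoubi sequences.

\item[(F2)] There is a universal functor $U$, from dg categories to a presentable stable category $\Mot$, which preserves filtered colimits and sends Karoubi sequences to cofiber sequences. It is symmetric monoidal, the unit $\one$ is compact, and the spectrum of maps from $\one$ to $U(C)$ is $K(C)$ (see \cite{bgt} and \cite[\S 5]{hss}).

\item[(F3)] For every dg category $Q$ and every map $U(Q)\to M$ in $\Mot$, there is a dg functor $Q\to Q'$ with $U(Q')\simeq M$ under $U(Q)$. In particular every object of $\Mot$ is of the form $U(Q')$. This is the main theorem of \cite{rsw2} combined with the calculus of fractions of \cite[\S 2]{rsw2}; the linear case is treated in the second appendix of that paper.
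\end{itemize}

By (F2), $K$-theory extends to a colimit-preserving functor from $\Mot$ to $K(\Z)$-modules. Its left adjoint $W\mapsto W\otimes_{K(\Z)}\one$ is fully faithful. Hence so is its right adjoint $R$, that is, $K(RW)\simeq W$. We call $P$ \emph{cellular} if $U(P)$ lies in the localizing subcategory generated by $\one$.

Hochschild homology extends to a colimit-preserving symmetric monoidal functor $\Mot\to D(\Z)$, and the Dennis trace $\tr$ is the map that this functor induces on maps out of the unit. Complexes are regarded as $K(\Z)$-modules through $\tr:K(\Z)\to\HH(\Z)=\Z$. Recall that $K(\Z)$ is connective.

\section{Ghost sections}\label{sghost}

Let $P$ be a dg category. A \emph{bimodule} is a $\Z$-linear functor $N:P^{op}\otimes P\to D(\Z)$. We write $\Delta$ for the diagonal bimodule, and call a map $\eta:\Delta\to N$ a \emph{section} of $N$. For $x,y\in P$ put
$$E_{x,y}(a,b)=P(a,x)\otimes P(y,b).$$
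Then $\Hom(E_{x,y},N)\simeq N(x,y)$ and $\HH(P,E_{x,y})\simeq P(y,x)$. A bimodule is \emph{free} if it is a direct sum of bimodules $E_{x,y}$. Shifts of free bimodules are free.

The functor $\HH(P,-)$ preserves colimits. Its right adjoint $V\mapsto N_V$ is therefore given by
$$N_V(x,y)=\Hom(P(y,x),V).$$
Let $\varepsilon:\HH(P,N_V)\to V$ be the counit. A map $t:\HH(P)\to V$ corresponds to a section $\eta_t$ of $N_V$, and $\varepsilon\circ\HH(P,\eta_t)\simeq t$.

We may view $N$ as a functor $P\to\mathrm{Ind}(P)$. Let $\End(P,N)$ be the lax equalizer \cite[\S II.1]{ns} of the Yoneda embedding and $N$. It is the dg category of pairs $(x,f)$ with $f\in\Omega^\infty N(x,x)$. A section $\eta$ defines a dg functor $F_\eta:P\to\End(P,N)$ splitting the projection $\pi:\End(P,N)\to P$.

The bimodule $\pi^*N$ has a tautological section, which together with $\pi$ induces a map $\HH(\End(P,N))\to\HH(P,N)$. Composing with the Dennis trace gives a $K(\Z)$-linear map, natural in $N$,
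$$\tau_N:K(\End(P,N))\longrightarrow\HH(P,N).$$
The tautological section pulls back to $\eta$ along $F_\eta$, so
\begin{equation}\label{etrace}
\tau_N\circ K(F_\eta)\simeq\HH(P,\eta)\circ\tr.
\end{equation}

Let $\Sph[P]$ be the spectral category with the objects of $P$ and with mapping spectra $\Sigma^\infty_+\Map_P(x,y)$. We also regard it as an object of the category $\mathrm{Fun}(P^{op}\times P,\mathrm{Sp})$ of all functors, which we endow with its pointwise $t$-structure. Every bimodule has an underlying object in this category.

\begin{df}\label{dghost}
A section $\eta$ of $N$ is a \emph{ghost of order $m$} if the composite $\Sph[P]\to\Delta\to N$ factors through $\tau_{\geq m}N$ in $\mathrm{Fun}(P^{op}\times P,\mathrm{Sp})$.
\end{df}

\begin{lem}\label{ltower}
Let $N_0\to N_1\to\dots\to N_m$ be maps of bimodules, each of which is zero on all the groups $\pi_jN_i(x,y)$. Then the image in $N_m$ of any section of $N_0$ is a ghost of order $m$.
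\end{lem}

\textit{Proof:} As $\Sph[P]$ is connective, its map to $N_0$ factors through $\tau_{\geq 0}N_0$. The composite $\tau_{\geq i}N_i\to\tau_{\geq i}N_{i+1}\to\Sigma^i\pi_iN_{i+1}$ is determined by its effect on $\pi_i$, so it is null. Hence $\tau_{\geq i}N_i\to N_{i+1}$ factors through $\tau_{\geq i+1}N_{i+1}$, and we conclude by induction. \hfill $\Box$ \\

The next proposition is the reason for introducing ghosts.

\begin{prop}\label{phn}
Let $Q=\End(P,N)$, let $\widetilde Q\to Q$ be a dg functor, and for a section $\eta$ let $C_\eta$ be the pull-back of $\widetilde Q\to Q$ along $F_\eta$. If $n\geq 1$ and $\eta$ is a ghost of order $n+2$, then $h_nC_\eta\simeq h_nC_0$.
\end{prop}

\textit{Proof:} We work with the underlying $\infty$-categories. Let $M$ be a functor from $P^{op}\times P$ to spaces, viewed as a functor from $P$ to presheaves on $P$. Let $Q_M$ be the lax equalizer of the Yoneda embedding and $M$. Its objects are the pairs $(x,f)$ with $f\in M(x,x)$. The space of maps from $(x,f)$ to $(y,g)$ is the equalizer of the two maps $\Map_P(x,y)\to M(x,y)$ defined by $f$ and $g$. The projection $Q_M\to P$ is conservative, and its sections are the natural transformations $\Map_P\to M$.

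For $M=\Omega^\infty N$ we recover $Q$. Put $\overline M=\tau_{\leq n+1}M$ and $\overline Q=Q_{\overline M}$. The fibers of $M\to\overline M$ are $(n+1)$-connected. The fibers of the maps that $Q\to\overline Q$ induces on mapping spaces are path spaces in these, so they are $n$-connected. In particular, every equivalence in $\overline Q$ between images of objects of $Q$ lifts to an equivalence in $Q$.

It follows that, for any section of $N$, the functor
$$P\times_Q\widetilde Q\longrightarrow P\times_{\overline Q}\widetilde Q$$
is essentially surjective. On mapping spaces it has the form $X\times_ZY\to X\times_{\overline Z}Y$, where $Z\to\overline Z$ has $n$-connected fibers. These maps have $(n-1)$-connected fibers, so the functor is an equivalence on $h_n$.

Finally, the map $\Omega^\infty\tau_{\geq n+2}N\to\overline M$ is null. Hence $F_\eta$ and $F_0$ are equivalent as functors $P\to\overline Q$, and the two pull-backs over $\overline Q$ are equivalent. \hfill $\Box$ \\

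We also record the following standard fact.

\begin{lem}\label{lh2}
An equivalence $h_2C\simeq h_2C'$ induces an exact equivalence of triangulated categories $h_1C\simeq h_1C'$.
\end{lem}

\textit{Proof:} Zero objects and direct sums are determined by $h_1$. A square in $C$ with vertices $x,y,0,z$ is a push-out if and only if, for every $w$, the map
$$\pi_0\Map(z,w)\longrightarrow\pi_0\,\fib\big(\Map(y,w)\to\Map(x,w)\big)$$
is bijective. This condition depends only on the image of the square in $h_2C$. The case $y=0$ shows that $\Sigma x$ corepresents $w\mapsto\pi_1(\Map(x,w),0)$. So the equivalence commutes with $\Sigma$ up to a canonical isomorphism.

A triangle is distinguished when it comes from two such push-out squares glued along an edge, the last vertex being identified with $\Sigma x$ by the outer square \cite[1.1.2.11]{ha}. This diagram is indexed by a $2$-dimensional simplicial set, so every diagram of this shape in $h_2C'$ lifts to $C'$. Hence distinguished triangles are preserved. \hfill $\Box$

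\section{Pull-backs with prescribed $K$-theory}\label{spull}

Proposition \ref{phn} puts no condition on $\widetilde Q\to Q$. We use this freedom to discard the part of $K(Q)$ that we cannot compute.

\begin{prop}\label{ppull}
Let $Q$ be a dg category and $\phi:K(Q)\to W$ a map of $K(\Z)$-modules. There is a dg functor $\widetilde Q\to Q$ such that, for every dg functor $F:P\to Q$,
$$K(P\times_Q\widetilde Q)\simeq\fib\big(\phi\circ K(F):K(P)\to W\big).$$
\end{prop}

\textit{Proof:} Let $S=\Z[u,v]/(uv)$, graded with $u$ and $v$ of weight one, and let $G$ be the dg category of perfect graded $S$-modules. We have
$$S[(u+v)^{-1}]=\Z[u^{\pm1}]\times\Z[v^{\pm1}],$$
and the graded modules killed by this localization are generated by the perfect modules $S(i)/(u+v)$. Inverting $u+v$ therefore gives a Karoubi sequence with middle term $G$ and quotient $\Perf(\Z)\times\Perf(\Z)$.

The modules $S(i)$, $i\in\Z$, form a full exceptional collection in $G$, so they induce an equivalence $\bigoplus_\Z\one\simeq U(G)$. Both functors $G\to\Perf(\Z)$ send every $S(i)$ to $\Z$. Hence they induce homotopic maps of motives. Tensoring with $Q$, we obtain a Karoubi sequence
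$$J\longrightarrow G\otimes Q\longrightarrow Q\times Q$$
in which the two components of the second functor agree in $\Mot$.

Let $\widehat\phi:U(Q)\to RW$ be adjoint to $\phi$. The map $(\widehat\phi,-\widehat\phi):U(Q\times Q)\to RW$ is null on $U(G\otimes Q)$. It therefore factors through the boundary map $U(Q\times Q)\to\Sigma U(J)$, by means of the suspension of some map $U(J)\to\Omega RW$. By (F3) the latter is induced by a dg functor $J\to J'$. Pushing out along it gives a Karoubi sequence $J'\to B\to Q\times Q$ with $\Sigma U(J')\simeq RW$ and with boundary map $(\widehat\phi,-\widehat\phi)$.

Define $\widetilde Q$ to be the pull-back of $B$ along $Q\to Q\times Q$, $q\mapsto(q,0)$. By (F1), for every $F$ we have a Karoubi sequence $J'\to P\times_Q\widetilde Q\to P$ mapping to the previous one. Its boundary map is $\widehat\phi\circ U(F)$. Now apply $K$ and use $K(RW)\simeq W$. \hfill $\Box$

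\section{Linearized $K$-theory of square-zero extensions}\label{sadd}

Let $F$ be a reduced functor from an additive $\infty$-category to spectra, or to $K(\Z)$-modules. For an object $B$ and a finite pointed set $X$, let $B\otimes X$ be the sum of copies of $B$ indexed by the non-base points of $X$. The functor $X\mapsto F(B\otimes X)$ extends uniquely to a functor $F_B$ on pointed spaces preserving sifted colimits. If $X_\bullet$ is a simplicial finite pointed set, then $F_B(|X_\bullet|)=|F(B\otimes X_\bullet)|$. We put
$$DF(B)=\colim_c\,\Omega^cF_B(S^c).$$
The important feature of $DF(B)$ is that it only involves the values of $F$ on finite sums of copies of $B$, and not on shifts of $B$.

\begin{lem}\label{lD}
\begin{enumerate}
\item There is a natural map $F\to DF$, which is an equivalence if $F$ preserves finite sums.
\item The functor $DF$ preserves finite sums. It preserves filtered colimits if $F$ does.
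\item If $F(B^{\oplus k})$ is zero (resp.\ connective) for all $k$, then so is $DF(B)$.
\end{enumerate}
\end{lem}

\textit{Proof:} If $F$ preserves finite sums, then $F_B(S^c)\simeq\Sigma^cF(B)$; this gives (1). In general $F_{B\oplus B'}(X)$ is the sum of $F_B(X)$, $F_{B'}(X)$ and $H(X,X)$, where $H$ is reduced in each variable. The colimit of $\Omega^cH(S^c,S^c)$ vanishes by \cite[6.1.3.10]{ha}. This proves the first half of (2), and the second half is clear. For (3), the sphere $S^c$ has a simplicial model with only the base point in degrees $<c$. So if the $F(B^{\oplus k})$ are connective, then $F_B(S^c)$ is $c$-connective. \hfill $\Box$ \\

Let $P$ be a dg category, or more generally a spectral category, and $N$ a bimodule. We write $P\oplus N$ for the split square-zero extension and $T_P(N)$ for the tensor algebra. The symbol $\rK$ denotes the complement of $K(P)$ in the $K$-theory of either. There is a natural equivalence
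\begin{equation}\label{etensor}
\rK(T_P(\Sigma N))\simeq\Sigma\rK(P\oplus N),
\end{equation}
due to Waldhausen \cite{wa} in the classical case; see \cite[\S 4]{lt} in general.

\begin{df}\label{dLambda}
We put $\Lambda(P,-)=DF$, where $F(N)=\rK(P\oplus N)$.
\end{df}

By Lemma \ref{lD}, the functor $\Lambda(P,-)$ preserves direct sums and filtered colimits. We need two facts about the case $P=\Z$.

\begin{lem}\label{lZ}
Let $X\in D(\Z)$.
\begin{enumerate}
\item If $X$ has Tor-amplitude $\leq -1$, then $\rK(\Z\oplus X)=0$.
\item For any $X$, the spectrum $\Lambda(\Z,X)$ is connective.
\end{enumerate}
\end{lem}

\textit{Proof:} (1) We use the theorem of Burklund and Levy \cite[Theorem 1.1]{bl}: if $A$ is a coconnective ring spectrum, $\pi_0A$ is regular noetherian, and $\tau_{\leq-1}A$ has Tor-amplitude $\leq-1$ over $\pi_0A$, then $K_j(\pi_0A)\to K_j(A)$ is bijective for $j\geq0$. It applies to $A=\Z\oplus X$ and to all the rings $A[t_1^{\pm1},\dots,t_r^{\pm1}]$. As $K_{-r}(A)$ is a natural summand of $K_0(A[t_1^{\pm1},\dots,t_r^{\pm1}])$, the negative degrees follow as well.

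(2) The complex $X$ is a sum of shifts of abelian groups, and every abelian group is a filtered colimit of finite sums of cyclic groups. So we may assume that $X=\Sigma^jC$, where $C$ is $\Z$ or $\Z/p^r$. By Lemma \ref{lD}(3), it is enough to show that $\rK(\Z\oplus\Sigma^jC^k)$ is connective for all $k$. For $j\leq-2$ it vanishes by (1).

For $j\geq-1$, the ring $T=T_\Z(\Sigma^{j+1}C^k)$ is connective, and by (\ref{etensor}) we must show that $\rK_i(T)=0$ for $i\leq0$. In these degrees $K_i(T)=K_i(\pi_0T)$ \cite[Theorem 9.53]{bgt}. The ring $\pi_0T$ is one of
$$\Z,\qquad \Z\langle x_1,\dots,x_k\rangle,\qquad \Z\times_{\Z/p^r}(\Z/p^r)\langle x_1,\dots,x_k\rangle.$$
In degrees $\leq0$, $K$-theory satisfies excision and is invariant under nilpotent extensions. So in the third case the reduced groups are those of $\mathbb F_p\langle x_1,\dots,x_k\rangle$. The reduced $K$-theory of a free algebra over $\Z$ or $\mathbb F_p$ vanishes, by (1) and (\ref{etensor}) or their analogues over $\mathbb F_p$. \hfill $\Box$ \\

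We now relate $\Lambda$ to the trace $\tau_N$. Let $P$ be a dg category. The image of $F_0:P\to\End(P,\Sigma N)$ generates a thick subcategory equivalent to the perfect modules over $P\oplus N$ (see \cite[\S 2]{rsw1}). Apply $\End(P,-)$ to the square which exhibits $N$ as $\Omega\Sigma N$. Since the last vertex may be replaced by this thick subcategory, we obtain a natural map
$$\iota_N:K(\End(P,N))\longrightarrow\Omega\rK(P\oplus N)\longrightarrow\Omega\Lambda(P,N).$$
On the other hand, $\tau_{\Sigma N}$ restricts to a map $\rK(P\oplus N)\to\Sigma\HH(P,N)$. By Lemma \ref{lD}(1) this extends to a natural map
$$\sigma_N:\Lambda(P,N)\longrightarrow\Sigma\HH(P,N).$$
All these maps are $K(\Z)$-linear. A natural transformation of reduced functors commutes with the suspension maps $F(N)\to\Omega F(\Sigma N)$. Applying this to $\tau$, we find
\begin{equation}\label{esigma}
\Omega\sigma_N\circ\iota_N\simeq\tau_N.
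\end{equation}

\section{Ghosts in positive degrees}\label{spos}

It is convenient to name the conclusion of Proposition \ref{p0}.

\begin{df}\label{dhide}
Let $P$ be a dg category and $V\in D(\Z)$. We say that $V$ is \emph{$m$-hidden over $P$} if there are a bimodule $N$ and a $K(\Z)$-linear map $\phi:K(\End(P,N))\to V$ with the following property: for every map $t:\HH(P)\to V$ in $D(\Z)$, there is a section $\eta$ of $N$ which is a ghost of order $m$ and satisfies $\phi\circ K(F_\eta)\simeq t\circ\tr$.
\end{df}

If $V$ and $V'$ are $m$-hidden, then so is $V\oplus V'$. Indeed, one takes the sum of the two bimodules and uses the two projections out of $\End(P,N\oplus N')$.

Let $P^c$ be the spectral category with the objects of $P$ and with mapping spectra $\tau_{\geq0}P(x,y)$. Then $\tau_{\geq1}\Delta$ is a $P^c$-bimodule.

\begin{prop}\label{pvanish}
If $P$ is cellular, the natural map $\THH(P^c,\tau_{\geq1}\Delta)\to\THH(P)$ is null.
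\end{prop}

\textit{Proof:} Let $A$ be a spectral category and $B$ a bimodule. The part of weight one of $\THH(A\oplus B)$ is $S^1_+\wedge\THH(A,B)$, and it projects to $\Sigma\THH(A,B)$. Together with the Dennis trace this gives a map $\rK(A\oplus B)\to\Sigma\THH(A,B)$, natural in the pair $(A,B)$. By Lemma \ref{lD}(1) it extends to a natural map
$$\theta:\Lambda(A,B)\longrightarrow\Sigma\THH(A,B).$$

\noindent\textsl{Claim:} If $A$ and $B$ are connective, then $\theta$ is an equivalence.

\medskip

Passing to the filtered colimit over finite sets of objects, we may assume that $A$ is a ring spectrum. The functor $\rK(A\oplus-)$ then preserves geometric realizations of connective bimodules. Indeed, its values are $1$-connective, and $BGL(A\oplus B)$ is the homotopy orbit space of $GL(A)$ acting on $\Omega^\infty\Sigma M_\infty(B)$. The latter space commutes with realizations in $B$, and so do homotopy orbits and the plus construction. Consequently
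$$\Lambda(A,B)\simeq\colim_c\,\Omega^c\rK(A\oplus\Sigma^cB).$$
The theorem of Dundas and McCarthy (\cite{dm}, \cite[Theorem 5.3.5.1]{dgm}) says that the trace identifies this colimit with $\Sigma\THH(A,B)$. This proves the Claim.

Now put $B=\Omega\tau_{\geq1}\Delta$. This is a connective $P^c$-bimodule, and the map of pairs $(P^c,B)\to(P,\Omega\Delta)$ gives a commutative square
$$\xymatrix{
\Lambda(P^c,B)\ar[r]\ar[d]_-{\theta}^-{\simeq} & \Lambda(P,\Omega\Delta)\ar[d]^-{\theta}\\
\THH(P^c,\tau_{\geq1}\Delta)\ar[r] & \THH(P).}$$
It remains to see that $\Lambda(P,\Omega\Delta)=0$. We have $P\oplus\Omega\Delta^{\oplus k}=P\otimes(\Z\oplus\Omega\Z^k)$. The reduced $K$-theory of this category is a colimit-preserving functor of $U(P)$, and by Lemma \ref{lZ}(1) it vanishes on $\one$. It therefore vanishes on the cellular category $P$, and Lemma \ref{lD}(3) concludes the proof. \hfill $\Box$

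\begin{prop}\label{ppos}
Let $P$ be cellular, and let $V=\bigoplus_{d\geq m}\Sigma^dI_d$ with each $I_d$ a divisible group. Then $V$ is $m$-hidden over $P$.
\end{prop}

\textit{Proof:} Take $N=N_V$ and $\phi=\varepsilon\circ\tau_N$, and to $t$ associate the section $\eta_t$. By (\ref{etrace}) we have $\phi\circ K(F_{\eta_t})\simeq t\circ\tr$. We must show that $\eta_t$ is a ghost of order $m$. The complex $V$ is also the product of the $\Sigma^dI_d$, and truncations commute with products. So it is enough to show that $\eta_t$ is a ghost of order $d$ when $V=\Sigma^dI$ with $I$ divisible.

In this case $\pi_iN(x,y)=\Hom(\pi_{d-i}P(y,x),I)$, whence
$$\tau_{<d}N(x,y)\simeq\Hom(\tau_{\geq1}P(y,x),\Sigma^dI).$$
Let $B:P^{op}\times P\to D(\Z)$ be any functor. Natural transformations $\Sph[P](x,y)\to\Hom(B(y,x),V)$ correspond to $\Z$-linear maps to $V$ from the coend of $B$, which is $\THH(\Sph[P],B)$. Under this correspondence, the composite $\Sph[P]\to N\to\tau_{<d}N$ defined by $\eta_t$ becomes the $\Z$-linear map
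$$\THH(\Sph[P],\tau_{\geq1}\Delta)\longrightarrow\HH(P)\stackrel{t}{\longrightarrow}\Sigma^dI.$$
As a map of spectra, the first arrow factors through $\THH(P^c,\tau_{\geq1}\Delta)\to\THH(P)$. By Proposition \ref{pvanish} the composite is therefore zero on $\pi_d$. Since $I$ is injective, it is null as a $\Z$-linear map. Hence $\Sph[P]\to N$ factors through $\tau_{\geq d}N$. \hfill $\Box$

\section{Ghosts in negative degrees}\label{sneg}

In this section $P$ is an arbitrary dg category, and we write $\Lambda(N)$ for $\Lambda(P,N)$. We shall turn sections into ghosts by killing the homotopy groups of the bimodule. The trace does not survive this operation as a map on Hochschild homology, but in low degrees it survives as a map on $\Lambda$. This rests on the following lemma, whose proof uses the familiar cyclic invariance of the $K$-theory of endomorphisms.

\begin{lem}\label{lfree}
If $E$ is a free bimodule, then $\Lambda(E)$ is connective.
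\end{lem}

\textit{Proof:} Since $\Lambda$ preserves direct sums, we may assume that $E=E_{x,y}$. For $X\in D(\Z)$, let $\mathcal T_X$ be the category enriched in $D(\Z)$ obtained from $P$ by freely adjoining an object $v$, a morphism $x\to v$, and a map of complexes $X\to\mathcal T_X(v,y)$. The full subcategory of $\mathcal T_X$ on the objects of $P$ is $T_P(E_{x,y}\otimes X)$. The endomorphism algebra of $v$ is $T_\Z(P(y,x)\otimes X)$.

A $\mathcal T_X$-module consists of a $P$-module and a complex, with structure maps between them. When one of the two vanishes, the structure maps carry no information. Passing to perfect modules, we therefore obtain two Karoubi sequences
$$T_P(E_{x,y}\otimes X)\to\mathcal T_X\to\Z,\qquad\quad T_\Z(P(y,x)\otimes X)\to\mathcal T_X\to P.$$
They are natural in $X$, and their quotients do not depend on $X$. Comparing with the case $X=0$, we see that
$$\rK(T_P(E_{x,y}\otimes X))\qquad\text{and}\qquad\rK(T_\Z(P(y,x)\otimes X))$$
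are both naturally equivalent to the cofiber of $K(\mathcal T_0)\to K(\mathcal T_X)$. By (\ref{etensor}) this gives $\Lambda(P,E_{x,y})\simeq\Lambda(\Z,P(y,x))$, which is connective by Lemma \ref{lZ}(2). \hfill $\Box$

\begin{lem}\label{lextend}
Let $E\to N\to N'$ be a cofiber sequence of bimodules with $E$ free. Let $Y$ be a $K(\Z)$-module with $\pi_jY=0$ for $j\geq0$, and let $\lambda:\Lambda(\Sigma N)\to Y$ be a $K(\Z)$-linear map. Then the composite
$$\Lambda(N)\longrightarrow\Omega\Lambda(\Sigma N)\stackrel{\Omega\lambda}{\longrightarrow}\Omega Y$$
extends to a $K(\Z)$-linear map $\Lambda(N')\to\Omega Y$.
\end{lem}

\textit{Proof:} Consider the diagram of push-out squares
$$\xymatrix{
N\ar[r]\ar[d] & N'\ar[r]\ar[d] & 0\ar[d]\\
0\ar[r] & \Sigma E\ar[r] & \Sigma N.}$$
Let $\Phi$ be the fiber of the composite $\Lambda(\Sigma E)\to\Lambda(\Sigma N)\to Y$. Applying $\Lambda$ to the diagram and composing with $\lambda$, we obtain a commutative square
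$$\xymatrix{
\Lambda(N)\ar[r]\ar[d] & \Lambda(N')\ar[d]\\
\Omega Y\ar[r] & \Phi,}$$
whose left vertical arrow is the map of the statement. The module $\Lambda(\Sigma E)$ is connective by Lemma \ref{lfree}, and $K(\Z)$ is connective. Hence the map $\Lambda(\Sigma E)\to Y$ is null, and $\Omega Y\to\Phi$ has a retraction. Composing the right vertical arrow with this retraction gives the extension. \hfill $\Box$

\begin{prop}\label{pneg}
Let $P$ be a dg category and let $V\in D(\Z)$ satisfy $\pi_jV=0$ for $j>-m-2$. Then $V$ is $m$-hidden over $P$.
\end{prop}

\textit{Proof:} Put $N_0=N_V$. Given $N_i$, choose a free bimodule $E_i$ and a map $E_i\to N_i$ which is surjective on all homotopy groups at all pairs of objects. Let $N_{i+1}$ be its cofiber, so that $N_i\to N_{i+1}$ is zero on homotopy groups. We take $N=N_m$, and to $t$ we associate the image $\eta$ of $\eta_t$ in $N_m$. By Lemma \ref{ltower}, $\eta$ is a ghost of order $m$.

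For $s\geq0$ consider the map
$$\mu_s:\Lambda(\Sigma^sN_0)\stackrel{\sigma}{\longrightarrow}\Sigma^{s+1}\HH(P,N_0)\stackrel{\varepsilon}{\longrightarrow}\Sigma^{s+1}V.$$
By the naturality of $\sigma$, the map $\mu_s$ is the composite of $\Omega\mu_{s+1}$ with the suspension map of $\Lambda$. We claim that, for $0\leq i\leq m$, the map $\mu_{m-i}$ extends to a map
$$\lambda_i:\Lambda(\Sigma^{m-i}N_i)\longrightarrow\Sigma^{m-i+1}V.$$
For $i=0$ there is nothing to prove. Suppose that $\lambda_i$ has been constructed, with $i<m$. Its target has homotopy only in degrees $\leq-1$. So Lemma \ref{lextend} applies to $\lambda_i$ and to the $(m-i-1)$-fold suspension of $E_i\to N_i\to N_{i+1}$, and it produces a map $\lambda_{i+1}$. The restriction of $\lambda_{i+1}$ to $\Lambda(\Sigma^{m-i-1}N_0)$ is the composite of $\Omega\mu_{m-i}$ with the suspension map, which is $\mu_{m-i-1}$. This proves the claim.

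Now define $\phi=\Omega\lambda_m\circ\iota_{N_m}$. The functor $F_\eta$ is the composite of $F_{\eta_t}$ with $\End(P,N_0)\to\End(P,N_m)$. Using the naturality of $\iota$, then (\ref{esigma}), then (\ref{etrace}), we find
$$\phi\circ K(F_\eta)\simeq\Omega\mu_0\circ\iota_{N_0}\circ K(F_{\eta_t})\simeq\varepsilon\circ\tau_{N_0}\circ K(F_{\eta_t})\simeq t\circ\tr.$$
\hfill $\Box$

\section{Realization}\label{smain}

We can now put the pieces together.

\begin{thm}\label{tmain}
Let $n\geq1$ and let $\kappa$ be an infinite cardinal. There is a dg category $C$ with the following property. For every family $A=(A_j)_{j\in\Z}$ of abelian groups of cardinality at most $\kappa$, with $A_j=0$ for $-n-3\leq j\leq n+1$, there is a dg category $C_A$ such that
$$h_nC_A\simeq h_nC\qquad\text{and}\qquad K(C_A)\simeq\bigoplus_{j\in\Z}\Sigma^jHA_j.$$
\end{thm}

\textit{Proof:} We first make all the choices which do not depend on $A$. Put $m=n+2$, let $I$ be the sum of $\kappa$ copies of $\Q\oplus\Q/\Z$, and set
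$$W_+=\bigoplus_{j\geq m}\Sigma^jI,\qquad W_-=\bigoplus_{j\leq-m-2}\Sigma^jI,\qquad W=W_+\oplus W_-.$$
By (F3) there is a dg category $P$ with $U(P)\simeq W\otimes_{K(\Z)}\one$. It is cellular, and
$$K(P)\simeq W,\qquad\HH(P)\simeq W\otimes_{K(\Z)}\Z.$$
Under these equivalences the Dennis trace is the unit of the adjunction for extension of scalars along $K(\Z)\to\Z$. Since $W$ is a $\Z$-module, the counit gives a $\Z$-linear map $r:\HH(P)\to W$ with $r\circ\tr\simeq\mathrm{id}_W$.

By Propositions \ref{ppos} and \ref{pneg}, the complexes $W_+$ and $W_-$ are $m$-hidden over $P$, and hence so is $W$. Fix $N$ and $\phi$ as in Definition \ref{dhide}, and put $Q=\End(P,N)$. Let $\widetilde Q\to Q$ be the dg functor attached to $\phi$ by Proposition \ref{ppull}. We define $C$ to be its pull-back along $F_0$.

Let $g:W\to W$ be any $\Z$-linear map. Applying Definition \ref{dhide} to $t=g\circ r$, we obtain a ghost $\eta$ of order $n+2$ with
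$$\phi\circ K(F_\eta)\simeq g\circ r\circ\tr\simeq g.$$
Let $C_g$ be the pull-back of $\widetilde Q\to Q$ along $F_\eta$. Proposition \ref{phn} gives $h_nC_g\simeq h_nC$, and Proposition \ref{ppull} gives $K(C_g)\simeq\fib(g)$.

It remains to choose $g$. Every divisible group is a sum of copies of $\Q$ and of Pr\"ufer groups. So every divisible group $D$ of cardinality at most $\kappa$ satisfies $D\oplus I\cong I$. Embed $A_j$ in such a group $D$. The surjection
$$g_j:I\cong D\oplus I\longrightarrow(D/A_j)\oplus I\cong I$$
has kernel $A_j$. Let $g$ be the sum of the maps $\Sigma^jg_j$, for $j\geq n+2$ and for $j\leq-n-4$. Then $\fib(g)\simeq\bigoplus_j\Sigma^jHA_j$, and we take $C_A=C_g$. \hfill $\Box$

\begin{cor}\label{ctri}
For every infinite cardinal $\kappa$ there is a triangulated category $T$ such that every family $(A_j)_{j\in\Z}$ of abelian groups of cardinality at most $\kappa$, with $A_j=0$ for $-5\leq j\leq3$, is the family of $K$-groups of a dg enhancement of $T$.
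\end{cor}

\textit{Proof:} Apply Theorem \ref{tmain} with $n=2$, take $T=h_1C$, and use Lemma \ref{lh2}. \hfill $\Box$

\begin{cor}\label{ctwo}
Let $n\geq2$, and let $(A_j)_{j\in\Z}$ and $(A'_j)_{j\in\Z}$ be families of abelian groups with $A_j\cong A'_j$ for $-n-3\leq j\leq n+1$. There are dg categories $B$ and $B'$ with $h_nB\simeq h_nB'$, hence with equivalent triangulated homotopy categories, such that $K_j(B)\cong A_j$ and $K_j(B')\cong A'_j$ for all $j$.
\end{cor}

\textit{Proof:} By (F2) and (F3) there is a dg category $B_0$ whose $K$-theory is the sum of the $\Sigma^jHA_j$ for $-n-3\leq j\leq n+1$. Apply Theorem \ref{tmain}, with $\kappa$ large, to the remaining parts of the two families, and take the product of each resulting category with $B_0$. \hfill $\Box$

\section{Final comments}\label{sfinal}

\textbf{Good Waldhausen categories.} The results can be read in the original setting of \cite{tv}. The underlying $\infty$-category of $C_A$ is modeled by a stable $S$-category. To the latter, \cite[\S 5]{tv} attaches a good Waldhausen category of representable presheaves, whose simplicial localization is the given $S$-category and whose Waldhausen $K$-theory is the connective cover of $K(C_A)$. Corollary \ref{ctri} thus provides good Waldhausen categories which all have the same triangulated homotopy category, and whose $K$-groups in degrees $\geq4$ are arbitrary groups of cardinality at most $\kappa$. The simplicial localization is therefore needed even to decide whether the $K$-theory vanishes. \\

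\textbf{The remaining degrees.} The proof of Theorem \ref{tmain} realizes the fiber of every endomorphism $g$ of $W$. In particular $g_{n+2}$ need not be surjective, and its cokernel can be any divisible group of cardinality at most $\kappa$. Hence one can also prescribe $K_{n+1}$, provided it is divisible; for triangulated categories this is $K_3$. Together with Raptis' theorem, this means that for rational vector spaces the only nonnegative degree left undecided for $h_n$ is $j=n$. We do not claim that the bound $-n-4$ in negative degrees is the best possible. \\

\textbf{Functors.} Propositions \ref{ppos} and \ref{pneg} also concern functoriality. With $P$ and $Q$ as in the proof of Theorem \ref{tmain}, the dg functors $F_\eta:P\to Q$ constructed there all induce equivalent functors on homotopy $(n+1)$-categories, as the proof of Proposition \ref{phn} shows. Yet the composites $\phi\circ K(F_\eta)$ run through all the $\Z$-linear endomorphisms of $K(P)\simeq W$. Outside a bounded range of degrees, the map that a dg functor induces on $K$-theory is thus no more constrained by its effect on homotopy categories than the $K$-groups themselves.

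\end{document}
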